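\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{rem}{Remark}

\newcommand{\Gr}{\mathfrak{Gr}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\symdiff}{\bigtriangleup}

\title{A short proof for graphs in which\\ all $k$-subsets are identifying}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of vertices of a graph is \emph{identifying} if the closed neighbourhoods have nonempty and pairwise different traces on it. Let $\Xi(k)$ be the largest order of a graph in which all $k$-subsets are identifying. Gravier, Janson, Laihonen and Ranto proved that $\Xi(k)\le 2k-2$ for $k\ge2$, that equality holds infinitely often, and that $\Xi(k)/k\to2$.

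We give a short self-contained proof of all three statements. A single construction, checked by solving one linear equation, replaces Paley graphs, Hadamard matrices and the prime number theorem. It also gives $\Xi(k)\ge 2k-9\sqrt k$ for every $k$, and $\Xi(7)=12$.
\end{abstract}

\section{Introduction}

Identifying sets go back to the work of Karpovsky, Chakrabarty and Levitin \cite{KCL} on fault diagnosis. Usually one looks for one small identifying set in a given graph. Gravier, Janson, Laihonen and Ranto \cite{GJLR} asked instead how large a graph can be if any $k$ of its vertices form such a set.

All graphs $G=(V,E)$ in this note are finite, simple and undirected. The \emph{closed neighbourhood} $N[x]$ consists of the vertex $x$ and its neighbours. We write $A\symdiff B$ for the symmetric difference of two sets, $\F_q$ for the field with $q$ elements, and $\F_q^*$ for $\F_q\setminus\{0\}$.

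\begin{defin}
A set $C\subseteq V$ is \emph{identifying} if the sets $N[x]\cap C$, $x\in V$, are nonempty and pairwise different. For $1\le k\le n$, we write $G\in\Gr(n,k)$ if $G$ has $n$ vertices and all its $k$-subsets of vertices are identifying. The largest $n$ for which such a graph exists is denoted by $\Xi(k)$.
\end{defin}

We prove the following.

\begin{thm}\label{Tmain}
For every $k\ge2$,
\[
2k-9\sqrt k\le \Xi(k)\le 2k-2,
\]
and hence $\Xi(k)/k\to2$ as $k\to\infty$. The upper bound is attained whenever $k=\binom q2+1$ with $q=2,4,8,\dots$.
\end{thm}

The upper bound, the limit and the existence of infinitely many cases of equality make up the main result of \cite{GJLR}, and the proof given there is the only one we know of. It obtains the upper bound from the Plotkin bound \cite{Plotkin} when $n\ge2k$, and from the equality case of Plotkin's double count when $n=2k-1$. For the other two statements it uses two different families of strongly regular graphs. Equality comes from regular symmetric Hadamard matrices with constant diagonal. The limit comes from Paley graphs, whose orders are shown to be dense enough by the prime number theorem.

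Our main simplification concerns these two statements, which we deduce from one family of graphs. Each graph consists of $t$ cliques of size $q-1$, with some edges between them, where $q$ is a power of two and $t$ is \emph{any} integer with $2\le t\le q$. Taking $t=q$ gives equality. Varying $t$ changes the order in small steps, which gives the limit without any information on primes. Neither quadratic residues nor strong regularity are involved, and the only fact we use without proof is that a field of order $2^r$ exists. For the upper bound we keep the counting and parity ideas of \cite{GJLR}, arranged so that one count handles all $n\ge 2k-1$.

\begin{rem}
The error term in \cite{GJLR} is $o(k)$. A routine random graph argument would give $O(\sqrt{k\log k})$, but it needs a tail estimate, and a separate construction would still be required for the cases of equality.
\end{rem}

Section~\ref{Sbasic} restates the problem in terms of symmetric differences. We prove the upper bound in Section~\ref{Supper} and the rest of Theorem~\ref{Tmain} in Section~\ref{Sfield}. Section~\ref{Smore}, which is not needed for Theorem~\ref{Tmain}, gives some more exact values.

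\section{A basic lemma}\label{Sbasic}

Let $d(G)$ be the smallest size of a set of the form
\begin{equation}\label{sets}
N[x]\qquad\text{or}\qquad N[x]\symdiff N[y]\quad(x\ne y).
\end{equation}
The next observation is also the starting point in \cite{GJLR}.

\begin{lemma}\label{Lbasic}
Let $G$ have $n$ vertices and let $1\le k\le n$. Then $G\in\Gr(n,k)$ if and only if $k>n-d(G)$.
\end{lemma}

\begin{proof}
By definition, a set is identifying exactly when it meets all the sets \eqref{sets}. A set $D\subseteq V$ meets all $k$-subsets exactly when $k>n-|D|$.
\end{proof}

\section{The upper estimate}\label{Supper}

\begin{thm}\label{Tupper}
For $k\ge2$ we have $\Xi(k)\le2k-2$.
\end{thm}

\begin{proof}
Suppose that $G\in\Gr(n,k)$ with $n\ge2k-1$, and put $m=(n+1)/2$. The $2m$ sets $\emptyset$ and $N[x]$, $x\in V$, form $nm$ pairs. By Lemma~\ref{Lbasic}, the symmetric difference of each pair has size at least $n+1-k\ge m$. A vertex lying in $s$ of the $2m$ sets lies in $s(2m-s)\le m^2$ of these differences, so their total size is at most $nm^2$. Hence all the sets \eqref{sets} have size exactly $m$.

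For $x\neq y$ we now get $m=|N[x]\symdiff N[y]|=2\bigl(|N[x]|-|N[x]\cap N[y]|\bigr)$, so $m$ is an even integer. But then the degree sum $(2m-1)(m-1)$ is odd, whereas it equals $2|E|$.
\end{proof}

\section{Graphs from binary fields}\label{Sfield}

Let $q=2^r$ with $r\ge1$. Fix a nonzero $\F_2$-linear map $\tau\colon\F_q\to\F_2$, for example the first coordinate in some basis. It takes the value $1$ at exactly $q/2$ elements, all nonzero. Since multiplication by $w\ne0$ permutes $\F_q^*$,
\begin{equation}\label{half}
\bigl|\{z\in\F_q^*:\tau(wz)=1\}\bigr|=
\begin{cases}
q/2&\text{if }w\ne0,\\
0&\text{if }w=0.
\end{cases}
\end{equation}

\begin{defin}
For $T\subseteq\F_q$, let $G_T$ be the graph on $T\times\F_q^*$ in which two different vertices $(a,x)$ and $(c,z)$ are adjacent if and only if
\begin{equation}\label{adj}
\tau\bigl((a+c)xz\bigr)=0.
\end{equation}
\end{defin}

Condition \eqref{adj} is symmetric in the two vertices. It also holds when they coincide, because $a+a=0$. Thus it describes the \emph{closed} neighbourhoods of $G_T$.

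\begin{thm}\label{Tfield}
Let $|T|=t\ge2$ and $n=t(q-1)$. Then $G_T\in\Gr(n,k)$ whenever
\[
(t+1)q/2-t<k\le n.
\]
\end{thm}

\begin{proof}
Put $d=(t-1)q/2$. Since $n-d=(t+1)q/2-t$, it suffices by Lemma~\ref{Lbasic} to show that $d(G_T)\ge d$.

Let $(a,x)$ be a vertex. We have $(a+c)x\ne0$ for exactly $t-1$ elements $c\in T$. By \eqref{half}, exactly $d$ vertices lie outside $N[(a,x)]$, and so
\[
|N[(a,x)]|=n-d=d+(q-t)\ge d.
\]

Let $(b,y)$ be another vertex. As $\tau$ is additive, $(c,z)$ lies in $N[(a,x)]\symdiff N[(b,y)]$ if and only if $\tau(w_cz)=1$, where
\[
w_c=(a+c)x+(b+c)y=(x+y)c+(ax+by).
\]
If $x\ne y$, then $w_c=0$ for at most one $c$. If $x=y$, then $a\ne b$ and $w_c=(a+b)x$ is never zero. In both cases $w_c\ne0$ for at least $t-1$ elements $c\in T$, and by \eqref{half} the symmetric difference has size at least $d$.
\end{proof}

It only remains to choose $q$ and $t$.

\begin{cor}\label{Cequal}
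If $q\ge2$ is a power of two and $k=\binom q2+1$, then $\Xi(k)=2k-2$.
\end{cor}

\begin{proof}
For $t=q$ we have $(t+1)q/2-t=k-1$ and $n=2k-2\ge k$. Apply Theorems~\ref{Tfield} and~\ref{Tupper}.
\end{proof}

\begin{cor}\label{Clower}
For every $k\ge1$ we have $\Xi(k)\ge2k-9\sqrt k$.
\end{cor}

\begin{proof}
The edgeless graph on $k$ vertices shows that $\Xi(k)\ge k$, which is enough for $k\le81$. For $k>81$, choose a power of two $q$ with $\sqrt{2k}\le q<2\sqrt{2k}$, and let $t=\lfloor 2k/q\rfloor-1$. Then $3q<9\sqrt k<k$ and $2\le t\le q$. Moreover,
\[
(t+1)q/2\le k\qquad\text{and}\qquad n=tq-t>(2k-2q)-q>k.
\]
Theorem~\ref{Tfield} therefore gives $\Xi(k)\ge n>2k-3q>2k-9\sqrt k$.
\end{proof}

Theorem~\ref{Tupper} and Corollaries~\ref{Cequal} and~\ref{Clower} together prove Theorem~\ref{Tmain}.

\begin{ex}
For $q=t=4$, the graph $G_T$ consists of four disjoint triangles, any two of which are joined by a perfect matching. It belongs to $\Gr(12,7)$, so $\Xi(7)=12$. This is the first value left open in \cite{GJLR}, where a graph in $\Gr(11,7)$ was found by computer.
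\end{ex}

\begin{rem}
The objects behind $G_T$ are classical; our contribution is their use in this problem. The map $(a,x)\mapsto(x,ax)$ identifies the vertex set with the nonzero points on $t$ lines through the origin of $\F_q^2$, and turns $(a+c)xz$ into a determinant. So $G_T$ is the orthogonality graph of a binary symplectic form (see \cite{GR}), restricted to a partial spread. The count in Theorem~\ref{Tfield} is the usual weight computation for the two-weight code of a partial spread \cite[Example SU2]{CK}, or equivalently for a two-dimensional Reed--Solomon code concatenated \cite{Forney} with a simplex code. For $t=q\ge4$, graphs with the same parameters as the complement of $G_T$ occur as divisible design graphs in \cite{Kabanov}.
\end{rem}

\section{Further exact values}\label{Smore}

The explicit extremal family in \cite{GJLR} has $k=2^{2r-1}+1$. We can recover these values, and obtain others, by restricting a symplectic form to the complement of a subspace. This is the puncturing method of Solomon and Stiffler \cite{SS}.

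\begin{thm}\label{Tmore}
Let $r\ge1$, let $w$ be $0$ or one of $1,2,4,\dots,2^{r-1}$, and put $n=2^r(2^r-w)$. Then $\Xi(n/2+1)=n$.
\end{thm}

\begin{proof}
Let $W\subseteq\F_2^r$ be empty if $w=0$, and a subspace with $w$ elements otherwise. Put $V=(\F_2^r\setminus W)\times\F_2^r$, and for $a,b\in\F_2^r$ let
\[
D(a,b)=\{(u,v)\in V: a\cdot v+b\cdot u=1\}.
\]
If $a\ne0$, then $|D(a,b)|=n/2$, as we see by fixing $u$. If $b\ne0$, then $b\cdot u=1$ on half of $\F_2^r$ and on at most half of $W$. Hence $|D(0,b)|\ge n/2$, with equality when $W$ is empty. Finally, $D(0,0)=\emptyset$.

Join different vertices $(a,b),(u,v)\in V$ when $a\cdot v+b\cdot u=0$. In the resulting graph $G$ we have $N[(a,b)]=V\setminus D(a,b)$. This set has size at least $n/2$, since vertices with $a=0$ exist only when $W$ is empty. For different vertices,
\[
|N[(a,b)]\symdiff N[(a',b')]|=|D(a+a',b+b')|\ge n/2.
\]
Thus $d(G)\ge n/2$, and Lemma~\ref{Lbasic} and Theorem~\ref{Tupper} finish the proof.
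\end{proof}

Taking $w=0$ and $w=2^{r-1}$, we get $\Xi(k)=2k-2$ for all $k=2^j+1$, $j\ge0$. In particular $\Xi(17)=32$, where \cite[Table~1]{GJLR} has $30\le\Xi(17)\le32$.

\end{document}
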